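\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\dc}{\delta^{\mathbf{connect}}}

\title{Exact thresholds in the switch geometry of perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-switch graph $\HH_k(G)$ of an $n$-vertex graph $G$ has the perfect matchings of $G$ as vertices, two being adjacent when they differ by an exchange of at most $k$ edges. Kang and Legrand-Duchesne bounded the minimum degree of $G$ that forces $\HH_k(G)$ to be connected.

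We determine this threshold exactly. For $n\ge8$ it is $\lfloor(2n+1)/3\rfloor$ when $k=2$, and it is Dirac's bound $n/2$ when $k=3$. For all $k\ge4$ and $n\ge 2k+3000$ it is $n/2-k$. For fixed $k$, the same degree forces polynomial mixing.

For $k\in\{2,3\}$, we show that a giant component is not guaranteed below the connectedness threshold, which disproves a conjecture of Kang and Legrand-Duchesne. On the other hand, minimum degree $(1/2+\eps)n$ already forces $\HH_2(G)$ to have only polynomially many components, and the constant $1/2$ is optimal. We prove the corresponding results for balanced bipartite graphs as well.
\end{abstract}

\section{Introduction}

Consider a graph $G$ of even order $n$. By Dirac's theorem~\cite{Dir}, it has a perfect matching once its minimum degree $\delta(G)$ reaches $n/2$. We study how large $\delta(G)$ must be for all perfect matchings of $G$ to be linked by small modifications.

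A \emph{$k$-switch} replaces at most $k$ edges of a perfect matching so as to produce another one. The \emph{$k$-switch graph} $\HH_k(G)$ has the perfect matchings as vertices and the $k$-switches as edges. The \emph{threshold} for a property is the least $\delta$ such that $\HH_k(G)$ is empty or has the property whenever $G$ has $n$ vertices and $\delta(G)\ge\delta$. We write $\dc_k(n)$ for the connectedness threshold, and $\dc_{k,\mathrm{bip}}(n)$ for its analogue among balanced bipartite graphs on $2n$ vertices.

These thresholds were introduced by Kang and Legrand-Duchesne~\cite{KL}; see~\cite{KPS} for related work on Hamiltonian cycles. Their bounds, which to our knowledge are the best so far, are compared with ours in Table~\ref{tab}. Our main result closes the gap for connectedness.

\begin{theorem}\label{thm:main}
Let $n$ be even. If $n\ge8$, then
\[
\dc_2(n)=\left\lfloor\frac{2n+1}3\right\rfloor\qquad\text{and}\qquad\dc_3(n)=\frac n2 .
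\]
If $k\ge4$ and $n\ge2k+3000$, then $\dc_k(n)=n/2-k$.
\end{theorem}

Thus Dirac's condition is exactly what is needed for $3$-switches to connect all perfect matchings. For bipartite graphs, the values $\dc_{2,\mathrm{bip}}(n)=\lfloor2n/3\rfloor+1$ and $\dc_{3,\mathrm{bip}}(n)=\lfloor n/2\rfloor+1$ were found in~\cite{KL}, and we settle the larger values of $k$.

\begin{theorem}\label{thm:bip}
If $k\ge4$ and $n\ge k+35$, then $\dc_{k,\mathrm{bip}}(n)=\lceil(n-k)/2\rceil$.
\end{theorem}

In both theorems $k$ may grow with $n$, and the range is optimal up to the additive constant. Indeed, $\HH_k(G)$ is complete if $G$ has at most $2k$ vertices, and the cycle of length $2k+2$ violates both formulas.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
Threshold & Bounds in~\cite{KL} & This paper\\
\hline
Connectedness and expansion, $k=2$ & $[\lfloor\frac{2n+1}3\rfloor,\lfloor\frac{2n}3\rfloor+1]$ & $\lfloor\frac{2n+1}3\rfloor$\\
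Connectedness and expansion, $k=3$ & $[\frac n2,\frac n2+2]$ & $\frac n2$\\
Connectedness and expansion, $k\ge4$ & $[\frac n2-k,\frac n2+1]$ & $\frac n2-k$\\
Giant component, $k=2$ & $[\frac n2-O(1),\lfloor\frac{2n}3\rfloor+1]$ & $\lfloor\frac{2n+1}3\rfloor$\\
Giant component, $k=3$ & $[\frac n2-O(1),\frac n2+2]$ & $\frac n2$\\
Subexponentially many components, $k=2$ & $[\frac n2-o(n),\lfloor\frac{2n}3\rfloor+1]$ & $(\frac12+o(1))n$\\
No isolated vertices, $k=2$ & $[\frac n2-1,\frac n2+1]$ & Theorem~\ref{thm:iso}\\
\hline
\end{tabular}
\caption{Thresholds for general graphs, with $k$ fixed and $n$ large.}\label{tab}
\end{table}

The widest gaps in~\cite{KL} concern $2$-switches when $n/2<\delta(G)<2n/3$. It was conjectured there \cite[Conjecture~7.2]{KL} that minimum degree $n/2+O(1)$ forces a \emph{giant} component, that is, one containing a fixed positive proportion of the perfect matchings. This is false.

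\begin{theorem}\label{thm:giant}
Let $k\in\{2,3\}$. For every even $n\ge8$ there is an $n$-vertex graph $G$ with $\delta(G)=\dc_k(n)-1$ such that $\HH_k(G)$ is non-empty and each of its components contains a proportion $O(n^{-1/2})$ of the perfect matchings. The analogous statement holds for balanced bipartite graphs on $2n$ vertices and $\dc_{k,\mathrm{bip}}(n)$.
\end{theorem}

Nevertheless, $\HH_2(G)$ does undergo a transition near $n/2$: the possible number of components drops from exponential to polynomial.

\begin{theorem}\label{thm:poly}
For every $\eps>0$ there is a constant $c(\eps)$ with the following property. If $G$ is an $n$-vertex graph, or a balanced bipartite graph on $2n$ vertices, and $\delta(G)\ge(1/2+\eps)n$, then $\HH_2(G)$ has at most $n^{c(\eps)}$ components.
\end{theorem}

In particular, some component contains a proportion at least $n^{-c(\eps)}$ of the perfect matchings. We complement this with a construction.

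\begin{theorem}\label{thm:many}
Let $t,r$ be positive integers with $r\equiv1\pmod4$. There is a graph $G$ on $n=6t(2r+1)$ vertices with $\delta(G)=n/2+t-1$ such that $\HH_2(G)$ has at least $(2t+1)^r$ components. The same bound is reached by a balanced bipartite graph on $2n$ vertices with $n=6tr$ and $\delta(G)=n/2+t$.
\end{theorem}

With $t$ fixed, this gives exponentially many components at any constant distance above Dirac's bound. With $r$ fixed, it shows that $c(\eps)=\Omega(1/\eps)$ as $\eps\to0$. We also find the exact threshold for isolated vertices in $\HH_2(G)$.

\begin{theorem}\label{thm:iso}
For even $n\ge4$, the threshold for $\HH_2(G)$ to have no isolated vertex is $n/2+1$ if $n\equiv0,2\pmod8$, and $n/2$ if $n\equiv4,6\pmod8$.
\end{theorem}

\subsection{Random sampling with switch chains}

The random walk by $2$-switches goes back to Diaconis, Graham and Holmes~\cite{DGH}, and Dyer, Jerrum and M\"uller~\cite{DJM} analysed it on hereditary classes of bipartite graphs. Polynomial mixing of switch chains was proved in~\cite{KL} under the upper bounds on connectedness listed in Table~\ref{tab}. It persists down to the exact thresholds.

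\begin{theorem}\label{thm:mixing}
Fix $k\ge2$ and let $n$ be large. Let $G$ be an $n$-vertex graph with $\delta(G)\ge\dc_k(n)$, or a balanced bipartite graph on $2n$ vertices with $\delta(G)\ge\dc_{k,\mathrm{bip}}(n)$. If $G$ has a perfect matching, then the lazy random walk on $\HH_k(G)$ has mixing time polynomial in $n$.
\end{theorem}

\subsection{Organisation}

Section~\ref{sec:prelim} reduces connectedness to the study of a single alternating cycle. Section~\ref{sec:upper} proves the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:bip}. The matching lower bounds come from graphs constructed in~\cite{KL}. We recall them in Section~\ref{sec:lower}, where we also prove Theorems~\ref{thm:giant} and~\ref{thm:many}. Sections~\ref{sec:mixing}, \ref{sec:poly} and~\ref{sec:iso} prove Theorems~\ref{thm:mixing}, \ref{thm:poly} and~\ref{thm:iso}, and Section~\ref{sec:open} lists what remains open.

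\section{Preliminaries}\label{sec:prelim}

In the \emph{general case} $G$ has $n$ vertices, and in the \emph{bipartite case} it is bipartite with $n$ vertices on each side. We abbreviate $\delta(G)$ to $\delta$ and write $u\sim v$ for adjacency in $G$.

\subsection{Irreducible cycles}

Let $M$ and $M'$ be perfect matchings whose symmetric difference is a single cycle $C=u_1\dots u_{2\ell}$, where $\ell\ge3$, indices are taken modulo $2\ell$, and $u_{2i-1}u_{2i}\in M$. We call $C$ \emph{irreducible} (with respect to $M$ and $M'$) if $M$ cannot be turned into $M'$ by at most four switches along cycles shorter than $C$.

\begin{lemma}\label{lem:induct}
If $G$ has no irreducible cycle of length more than $2k$, then any two perfect matchings whose symmetric difference has size $2\ell$ are at distance at most $4^\ell$ in $\HH_k(G)$.
\end{lemma}
\begin{proof}
Use induction on $\ell$, the case $\ell\le k$ being trivial. If the difference has several cycles, switch one and then the others. If it is a single cycle, use that it is not irreducible. In both cases we make at most four steps, each between matchings with a smaller difference.
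\end{proof}

\emph{For the rest of this section, $C$ is irreducible.} We call $u_i$ \emph{odd} or \emph{even} according to the parity of $i$. Shifting all indices by one exchanges the roles of $M$ and $M'$, so we may rotate the labels freely. The \emph{span} of a chord is the distance between its ends along $C$.

Let $R=V(G)\setminus V(C)$ and $M_0=M\cap M'$, and let $\bar x$ be the partner of $x\in R$ in $M_0$. An \emph{ear of order $j\ge1$} from $x_1$ to $y_j$ is a path $x_1y_1\dots x_jy_j$ with every $x_iy_i\in M_0$. It \emph{joins} distinct vertices $u,u'$ of $C$ if $u\sim x_1$ and $u'\sim y_j$. We regard a chord as an ear of order $0$ joining its ends.

\subsection{Chords}

\begin{lemma}\label{lem:chords}
\begin{enumerate}
\item[(a)] No chord joins an odd vertex to an even vertex.
\item[(b)] Suppose that a chord joins two odd vertices, an ear of order $j\ge0$ joins two even vertices, and the two pairs interlace on $C$. Then two opposite arcs, among the four into which these vertices cut $C$, have total length at most $2j+2$.
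\item[(c)] For no $i$ are $u_iu_{i+2}$, $u_{i+1}u_{i+3}$ and $u_{i+2}u_{i+4}$ all chords.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Such a chord cuts $C$ into two shorter even cycles, one of which is $M$-alternating. Switching along that one and then along the other gives $M'$.

(b) All four arcs have odd length. Two opposite arcs, of total length $\lambda$, begin and end with edges of $M$. With the chord and the ear they form an $M$-alternating cycle of length $\lambda+2j+2$. After switching along it, the difference with $M'$ consists of the other two arcs, the chord and the ear, and is a cycle of length $2\ell-\lambda+2j+2$. If $\lambda$ and $2\ell-\lambda$ both exceeded $2j+2$, both cycles would be shorter than $C$.

(c) Take $i=1$ and replace $u_1u_2,u_3u_4$ by $u_1u_3,u_2u_4$. The difference with $M'$ becomes the cycle $u_1u_3u_2u_4u_5\dots u_{2\ell}$, in which the chord $u_3u_5$ has span $3$. Two more switches, as in (a), give $M'$.
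\end{proof}

\begin{lemma}\label{lem:edges}
The set $V(C)$ induces at most $\ell^2/2+11\ell/6$ edges. In the bipartite case it induces exactly $2\ell$ edges.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:chords}(a) all chords have even span, which settles the bipartite case. By (c), at most $4\ell/3$ chords have span $2$. For $\ell=3$ this gives at most $10$ edges, as required.

For $\ell=4$, a chord $u_iu_{i+4}$ excludes both $u_{i-1}u_{i+1}$ and $u_{i+3}u_{i+5}$, by (b). If there are $q$ chords of span $4$, we thus have at most $8+q+\min\{5,8-2q\}\le14$ edges.

For $\ell\ge5$, there are $\ell(\ell-3)$ pairs $u_iu_{i+s}$ with $s$ even and $4\le s\le\ell$. Such a pair interlaces with its rotation $u_{i+3}u_{i+s+3}$, the arcs having lengths $3$, $s-3$, $3$ and $2\ell-s-3\ge2$. By (b) they are not both chords. So at most half of these pairs are chords, and there are at most $2\ell+4\ell/3+\ell(\ell-3)/2$ edges.
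\end{proof}

\subsection{Sliding and patterns}

The next device extends the use of a single auxiliary edge in \cite[Claims~3.5 and~3.7]{KL}. Fix an ear of order $j\ge1$ from $x$ to $y$. Let $a$ be odd and $b$ even, with $a<b<a+2\ell$, $x\sim u_a$ and $y\sim u_b$. The ear and the arc $u_au_{a+1}\dots u_b$ close up to an $M$-alternating cycle. Let $M_{a,b}$ be the result of switching $M$ along it. Then:
\begin{itemize}
\item $M$ and $M_{a,b}$ differ on a cycle of length $(b-a)+2j+1$;
\item $M_{a,b}$ and $M'$ differ on a cycle of length $2\ell-(b-a)+2j+1$;
\item if $b<b'$, then $M_{a,b}$ and $M_{a,b'}$ differ on the cycle $yu_b\dots u_{b'}$, of length $b'-b+2$;
\item if $a'<a$, then $M_{a,b}$ and $M_{a',b}$ differ on the cycle $xu_{a'}\dots u_a$, of length $a-a'+2$.
\end{itemize}
The \emph{pattern} of $x\in R$ is the following set of indices modulo $2\ell$:
\[
I(x)=\{i\text{ odd}: x\sim u_i\}\cup\{i\text{ even}:\bar x\sim u_i\}.
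\]
The number of patterns containing $i$ is the number of neighbours of $u_i$ in $R$. In the bipartite case, only the $n-\ell$ vertices of $R$ on the side of $u_2$ can have a non-empty pattern.

\begin{lemma}\label{lem:pattern}
If $\ell\ge4$, a pattern containing an index of one parity contains at most two indices of the other parity. For every $\ell\ge3$, each pattern has size at most $\max\{4,\ell\}$.
\end{lemma}
\begin{proof}
We slide the ear $x\bar x$. Let $\ell\ge4$. By symmetry, consider an odd $a\in I(x)$, and write the even elements of $I(x)$ as $a+s$ with $1\le s\le2\ell-1$. If $5\le s\le2\ell-5$, the sequence $M,M_{a,a+s},M'$ contradicts irreducibility. So $s\in\{1,3,2\ell-3,2\ell-1\}$. If three of these values occur, they include $s\le3$ and $s'\ge2\ell-3$ with $s'-s\le2\ell-4$. Then $M,M_{a,a+s},M_{a,a+s'},M'$ uses cycles of lengths at most $6$, $2\ell-2$ and $6$, a contradiction. This proves both assertions for $\ell\ge4$.

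If $\ell=3$ and a pattern has five or more elements, then after a rotation it contains $1,2,4,6$. Now $M,M_{1,2},M_{1,4},M_{1,6},M'$ uses only $4$-cycles, a contradiction.
\end{proof}

\section{Upper bounds on the connectedness thresholds}\label{sec:upper}

By Lemma~\ref{lem:induct}, it suffices to bound $\delta$ in the presence of an irreducible cycle of length $2\ell>2k$. We keep the notation of Section~\ref{sec:prelim}.

\subsection{Equivalence via 2-switches and 3-switches}

\begin{lemma}\label{lem:small}
Suppose that $G$ has an irreducible cycle of length $2\ell$. In the general case, $3\delta\le2n-2$ if $\ell=3$, and $2\delta<n$ if $\ell\ge4$. In the bipartite case, $3\delta\le2n$ if $\ell=3$, and $2\delta\le n$ if $\ell\ge4$.
\end{lemma}
\begin{proof}
Summing degrees over $C$ gives
\[
2\ell\delta\le2e(G[V(C)])+\sum_{x\in R}|I(x)|.
\]
Apply Lemmas~\ref{lem:edges} and~\ref{lem:pattern}. In the general case the right-hand side is at most $20+4(n-6)=4n-4$ for $\ell=3$, and at most $\ell^2+11\ell/3+\ell(n-2\ell)<\ell n$ for $\ell\ge4$. In the bipartite case it is at most $12+4(n-3)=4n$ and $4\ell+\ell(n-\ell)\le\ell n$, respectively.
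\end{proof}

This gives the upper bounds of Theorem~\ref{thm:main} for $k\in\{2,3\}$. It also recovers the bipartite bounds of~\cite{KL} for these values of $k$.

\subsection{Equivalence via larger switches}

The remaining upper bounds of Theorems~\ref{thm:main} and~\ref{thm:bip} follow from Lemma~\ref{lem:induct} and the next result.

\begin{theorem}\label{thm:long}
Suppose that $G$ has an irreducible cycle of length $2\ell\ge10$. In the general case, $\delta\le n/2-\ell$ or $\delta<1500$. In the bipartite case, $\delta\le(n-\ell)/2$ or $\delta\le17$.
\end{theorem}

\begin{proof}
Assume that $\delta>n/2-\ell$ in the general case, so that $|R|\le2\delta-2$, and that $2\delta>n-\ell$ in the bipartite case. We first find short ears, and then exclude two configurations.

\begin{claim}\label{cl:ear}
Let $z,z'\in R$ lie on distinct edges of $M_0$ and have no neighbour on $C$. In the bipartite case, suppose that they lie on opposite sides. Then there is an ear of order at most $3$ from $\bar z$ to $\bar z'$.
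\end{claim}
\begin{poc}
If $z\sim z'$, take $\bar zzz'\bar z'$. Otherwise let $R'=R\setminus\{z,\bar z,z',\bar z'\}$. In the general case, each of $z,z'$ has at least $\delta-2>|R'|/2$ neighbours in $R'$. In the bipartite case, each has at least $\delta-1>(n-\ell-2)/2$ neighbours in $R'$, which has $n-\ell-2$ vertices per side. So some $w\in R'$ satisfies $z\sim w$ and $z'\sim\bar w$, and we take $\bar zzw\bar wz'\bar z'$.
\end{poc}

\begin{claim}\label{cl:forbid}
Neither of the following exists:
\begin{enumerate}
\item[(i)] an ear of order at most $3$ from $x$ to $y$, with $x\sim u_1,u_5$ and $y\sim u_2,u_4$;
\item[(ii)] distinct edges $xx',yy'\in M_0$ with $x\sim u_1,u_5$, $x'\sim u_3$, $y\sim u_2$ and $y'\sim u_4$.
\end{enumerate}
\end{claim}
\begin{poc}
In (i), the sequence $M,M_{1,2},M_{1,4},M_{5-2\ell,4},M'$ uses cycles of lengths at most $8$, $4$, $2\ell-2$ and $8$. In (ii), we reach $M'$ by switching successively along
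\[
xu_1u_2yy'u_4u_3x',\qquad xu_5u_6\dots u_{2\ell}u_1,\qquad xu_5u_4y'yu_2u_3x',
\]
of lengths $8$, $2\ell-2$ and $8$. All these cycles are shorter than $C$.
\end{poc}

Call $x\in R$ \emph{odd-heavy} if $I(x)\supseteq\{1,3,5,7,9\}$, \emph{even-heavy} if $I(x)\supseteq\{2,4,6,8,10\}$, and \emph{light} otherwise. By Lemma~\ref{lem:pattern}, the pattern of a heavy vertex has only one parity. Moreover, $|I(x)\cap\{1,\dots,10\}|$ equals $5$ if $x$ is heavy and is at most $4$ if $x$ is light.

\paragraph{Bipartite case.}
Let $f$ be the number of light vertices on the side of $u_2$. Counting the edges from $u_1,\dots,u_{10}$ to $R$ gives $10(\delta-2)\le5(n-\ell)-f$, so $f\le15$.

Suppose that $x$ is odd-heavy and $x'$ is even-heavy. Then $\bar x$ and $x'$ lie on opposite sides and have no neighbour on $C$. Claim~\ref{cl:ear} gives an ear from $x$ to $\bar x'$, contradicting Claim~\ref{cl:forbid}(i). So one kind of heavy vertex is absent, and $u_1$ or $u_2$ has degree at most $2+f\le17$.

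\paragraph{General case with a sparse arc.}
Suppose that ten consecutive vertices, say $u_1,\dots,u_{10}$, each have at most $70$ neighbours on $C$. The number $f$ of light vertices satisfies $10(\delta-70)\le5|R|-f$, so $f\le690$.

Call an edge $yz\in M_0$ \emph{mixed} if $y$ is odd-heavy and $z$ is even-heavy. Then $y$ is adjacent to all of $u_1,\dots,u_{10}$. Also $z$ has no neighbour on $C$, since $I(y)$ has no even element and $I(z)$ has no odd element. By Claims~\ref{cl:ear} and~\ref{cl:forbid}(i), at most one edge is mixed.

By Claim~\ref{cl:forbid}(ii), $M_0$ cannot have both an edge with two odd-heavy ends and an edge with two even-heavy ends. Suppose that it has none of the second kind. Then every even-heavy vertex has a light partner or lies on a mixed edge. So at most $2f+1$ patterns contain $2$, and $\deg(u_2)\le70+2f+1<1500$. In the other case the same bound holds for $u_1$.

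\paragraph{General case without a sparse arc.}
Call a chord \emph{long} if its span is at least $70$. Since spans are even, a vertex on no long chord has at most $70$ neighbours on $C$. So we may now assume that any ten consecutive vertices include an end of a long chord.

Let $u_1u_{m+1}$ be a long chord of least span $m$. No even vertex $u_a$ with $4\le a\le m-2$ lies on a long chord. Indeed, by minimality such a chord would interlace with $u_1u_{m+1}$. Both arcs at $u_a$ would have length at least $3$, contrary to Lemma~\ref{lem:chords}(b).

Hence there are long chords $e_1$ and $e_2$ at odd vertices of $\{u_{19},\dots,u_{27}\}$ and $\{u_{45},\dots,u_{53}\}$, respectively. By minimality, their other ends lie outside $\{u_1,\dots,u_{m+1}\}$. Let
\[
T=\{u_{10},u_{36},u_{62}\}.
\]
Any two vertices of $T$ are separated by $e_1$ or $e_2$, and each vertex of $T$ is at distance at least $9$ along $C$ from the ends of $e_1$ and $e_2$. Every even vertex is separated by $e_1$ from $u_{10}$ or from $u_{36}$. By Lemma~\ref{lem:chords}(b):
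\begin{quote}
$(*)$ No ear of order at most $3$ joins a vertex of $T$ to an even vertex from which it is separated by $e_1$ or $e_2$.
\end{quote}

In particular, the two ends of an edge of $M_0$ are never adjacent to distinct vertices of $T$. So an edge of $M_0$ sends at most two edges to $T$, unless one end is adjacent to all of $T$ and the other to none. Call such an edge \emph{full}.

Let $yz$ be full, with $y$ adjacent to all of $T$. As $I(z)$ has three even elements, $z$ has no odd neighbour on $C$ by Lemma~\ref{lem:pattern}. By $(*)$ applied to the ear $yz$, it has no even neighbour on $C$ either. Two full edges would therefore give, by Claim~\ref{cl:ear}, an ear of order at most $3$ joining $u_{10}$ to $u_{36}$, contrary to $(*)$. So at most one edge is full. Counting the edges from $T$ to $R$ gives
\[
3(\delta-70)\le|R|+1\le2\delta-1,
\]
whence $\delta\le209$.
\end{proof}

The result carries over to matchings of a prescribed size.

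\begin{corollary}
Let $k\ge4$ and $k+1500\le m\le n/2$. If an $n$-vertex graph $G$ has $\delta(G)\ge m-k$, then its matchings with $m$ edges are connected by exchanges of at most $k$ edges.
\end{corollary}
\begin{proof}
Add an independent set of $n-2m$ vertices, complete to $G$. The new graph has $2(n-m)$ vertices and minimum degree at least $n-m-k$. The restrictions to $G$ of its perfect matchings are exactly the $m$-edge matchings of $G$. Apply Theorem~\ref{thm:main}.
\end{proof}

The bound $m-k$ is sharp by \cite[Corollary~4.6]{KL}.

\section{Lower bounds}\label{sec:lower}

The graphs in the first two subsections, and the disconnectedness of their switch graphs, are due to Kang and Legrand-Duchesne \cite[Section~4]{KL}. The estimate of the component sizes and the construction in the third subsection are new.

\subsection{Disconnectedness for larger switches}

Take a cycle $X$ of length $2k+2$ and independent sets $Y,Z$ of size $n/2-k-1$, and join $Y$ completely to $V(X)\cup Z$. The minimum degree is $n/2-k-1$. Every perfect matching pairs $Z$ with $Y$, so it contains one of the two perfect matchings of $X$. Both occur, and no $k$-switch passes from one to the other.

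In the bipartite case, take $X$ and two balanced complete bipartite graphs $(Y_1,Z_1)$ and $(Y_2,Z_2)$ with $|Y_1|=\lfloor(n-k-1)/2\rfloor$ and $|Y_2|=\lceil(n-k-1)/2\rceil$. Join $Y_1$ completely to one colour class of $X$, and $Y_2$ to the other. The minimum degree is $\lceil(n-k)/2\rceil-1$, and the same argument applies. This completes the proof of Theorem~\ref{thm:bip}, and of Theorem~\ref{thm:main} for $k\ge4$.

\subsection{No giant component for 2-switches and 3-switches}

Let $k\in\{2,3\}$. The graph $F_{k,n}$ has parts $X_1,\dots,X_{k+1}$, of sizes $n_1,\dots,n_{k+1}$ summing to $n$. Consecutive parts are completely joined, $X_1$ and $X_{k+1}$ are cliques, and there are no other edges.
\begin{itemize}
\item For $k=2$, take $n_3+1\ge n_2\ge n_1\ge n_3$. The minimum degree is $\lfloor(2n-2)/3\rfloor$.
\item For $k=3$, take $n_1=n_4=\lfloor n/4\rfloor$ and $n_2=n_3=\lceil n/4\rceil$. The minimum degree is $n/2-1$.
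\end{itemize}
The bipartite graph $F^{\mathcal B}_{k,n}$ has parts $A_i,B_i$ of size $n_i$ for $i\in\mathbb Z_{k+1}$, with $A_i$ complete to $B_i\cup B_{i+1}$. The $n_i$ sum to $n$ and differ by at most one. For $k=3$ and $n\equiv2\pmod 4$, the two larger ones are not consecutive. The minimum degree is $\lfloor2n/(k+1)\rfloor$.

The next lemma completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:giant}.

\begin{lemma}\label{lem:giant}
For $n\ge8$, the $k$-switch graphs of $F_{k,n}$ (with $n$ even) and of $F^{\mathcal B}_{k,n}$ are disconnected, and each component contains a proportion $O(n^{-1/2})$ of the perfect matchings.
\end{lemma}
\begin{proof}
Group the edges into classes according to the parts containing their ends. For a perfect matching, let $p$ be its number of edges inside $X_1$, or between $A_1$ and $B_2$. Then $p$ determines its number $m_E(p)$ of edges in every class $E$. In order from $X_1$ to $X_{k+1}$, these numbers are
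\begin{align*}
&p,\quad n_1-2p,\quad n_2-n_1+2p,\quad (n_1-n_2+n_3)/2-p &&\text{in }F_{2,n},\\
&p,\quad n_1-2p,\quad n_2-n_1+2p,\quad n_1-2p,\quad p &&\text{in }F_{3,n}.
\end{align*}
In $F^{\mathcal B}_{k,n}$ there are $p$ edges between $A_i$ and $B_{i+1}$, and $n_i-p$ between $A_i$ and $B_i$. The values of $p$ that occur form an interval $\{0,\dots,q\}$ with $q\ge1$ and $q=\Theta(n)$.

An alternating cycle that changes $p$ uses an edge of every class, so it has length at least $2k+2$. Hence $p$ is constant on each component.

The number of perfect matchings with a given $p$ is proportional to
\[
w_p=\Bigl(2^{\iota(p)}\prod_Em_E(p)!\Bigr)^{-1},
\]
where $\iota(p)$, an affine function of $p$, counts the matching edges inside parts. Each $m_E(p)$ is $c_Ep+O(1)$ or $c_E(q-p)+O(1)$, with $c_E\in\{1,2\}$, and the $c_E$ of either kind have the same sum $s$. Therefore
\[
\frac{w_{p+1}}{w_p}=\Theta\left(\Bigl(\frac{q-p}{p+1}\Bigr)^s\right)\qquad(0\le p<q).
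\]
For large $n$, a maximiser $p^*$ of $w_p$ thus has $p^*=\Theta(n)$ and $q-p^*=\Theta(n)$. Within distance $\sqrt n$ of $p^*$ all the $m_E(p)$ are $\Theta(n)$, so $\log(w_{p+1}/w_p)$ changes by $O(1/n)$ when $p$ increases by one. This quantity is non-negative at $p^*-1$ and non-positive at $p^*$. Hence $w_p=\Omega(w_{p^*})$ for $|p-p^*|\le\sqrt n$, and $\sum_pw_p=\Omega(\sqrt n\,w_{p^*})$.
\end{proof}

\subsection{Many components above Dirac's bound}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Write $r=4h+1$. Take $r$ disjoint copies of $F^{\mathcal B}_{2,6t}$, called \emph{blocks}, with sides $S_i,T_i$ for $i\in\mathbb Z_r$. Each block is $4t$-regular. By the invariance of $p$ above, its $2$-switch graph has at least $2t+1$ components.

\emph{Bipartite case.} Join $S_i$ completely to $T_{i+1},\dots,T_{i+2h}$. All degrees equal $4t+12th=n/2+t$. Consider the perfect matchings whose edges lie within blocks. No $2$-switch involves edges of two blocks $i\ne j$, as it would need both an $S_i$--$T_j$ edge and an $S_j$--$T_i$ edge. So the blocks evolve separately, which gives at least $(2t+1)^r$ components.

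\emph{General case.} Start again from the disjoint blocks and make each $S_i$ a clique. Join $S_i$ completely to blocks $i+1,\dots,i+h$, and $T_i$ completely to blocks $i+h+1,\dots,i+2h$. Add a clique $W$ of size $6t$, complete to every $T_i$. Then $n/2=24th+9t$, and the degrees in $S_i$, $T_i$ and $W$ are $n/2+t-1$, $n/2+t$ and $n/2+3t-1$.

Consider the perfect matchings in which every edge lies in $W$ or joins some $S_i$ to $T_i$. If two such edges lie in different blocks, or in a block and in $W$, then an end of one has no neighbour in the other. So they cannot be switched. A switch inside a block cannot create an edge within $S_i$, because $T_i$ is independent. Again the blocks evolve separately.
\end{proof}

\section{Random sampling}\label{sec:mixing}

We compare the switch walk with the chain analysed by Jerrum and Sinclair, a strategy used for degree sequences by Amanatidis and Kleer~\cite{AK}. A matching is \emph{near-perfect} if it misses exactly two vertices. Let $\mathcal J(G)$ be the graph on the perfect and near-perfect matchings of $G$ in which a move adds an edge, removes an edge, or replaces an edge by an incident one. The conductance bound in \cite[Section~5]{JS} gives the following.

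\begin{theorem}[Jerrum and Sinclair]\label{thm:JS}
Let $G$ be any graph on $N$ vertices with a perfect matching, and let $q$ be the ratio of its numbers of near-perfect and perfect matchings. Every vertex set $T$ of $\mathcal J(G)$ sends at least $\min\{|T|,|T^c|\}/(Nq)^{O(1)}$ edges to its complement $T^c$.
\end{theorem}

\begin{lemma}\label{lem:aug}
Suppose that $G$ has a perfect matching, and that $\delta\ge n/2-k$ (in either the general or the bipartite case). Then every near-perfect matching has an augmenting path on at most $4k+4$ vertices.
\end{lemma}
\begin{proof}
Let $v_1\dots v_{2m}$ be a shortest augmenting path, and assume that $m\ge3$, so $v_1\not\sim v_{2m}$. For an ordered pair $(x,y)$ forming an edge of the matching, count how many of the adjacencies $v_1\sim x$ and $y\sim v_{2m}$ hold. These counts sum to $\deg(v_1)+\deg(v_{2m})$, and at most $n-1$ pairs can contribute. By minimality each count is at most $1$. Also by minimality, it is $0$ for the $m-3$ pairs $(v_{2i},v_{2i+1})$ with $1<i<m-1$, which are among those that could contribute. So $n-2k\le(n-1)-(m-3)$, that is, $m\le2k+2$.
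\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Implicit constants may depend on $k$. Let $\varphi$ fix each perfect matching and augment each near-perfect matching along a shortest augmenting path. By Lemma~\ref{lem:aug}, $\varphi$ changes $O(1)$ edges. So its fibres have size $n^{O(1)}$, and $q\le n^{O(1)}$.

Let $S$ contain at most half of the perfect matchings, and let $T=\varphi^{-1}(S)$. Both $T$ and $T^c$ have size at least $|S|$. By Theorem~\ref{thm:JS}, at least $|S|n^{-O(1)}$ edges $XX'$ of $\mathcal J(G)$ leave $T$. For each of them, $\varphi(X)\in S$ and $\varphi(X')\notin S$ differ in $O(1)$ edges. By Section~\ref{sec:upper} and Lemma~\ref{lem:induct}, they are joined by a path of length $O(1)$ in $\HH_k(G)$. Charge $XX'$ to an edge of this path that leaves $S$.

The ends of that edge differ from $X$ in $O(1)$ edges of $G$, so it is charged at most $n^{O(1)}$ times. Hence at least $|S|n^{-O(1)}$ edges of $\HH_k(G)$ leave $S$. Since $\HH_k(G)$ has maximum degree $n^{O(1)}$ and at most $e^{O(n\log n)}$ vertices, the conductance bound on mixing times (see \cite[Chapters~12 and~13]{LP}) completes the proof.
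\end{proof}

\section{The number of components}\label{sec:poly}

In this section $N$ denotes the number of vertices and $0<\eps\le1/2$. Put $\theta=1/2$ in the general case and $\theta=1/4$ in the balanced bipartite case. Call $G$ \emph{$\eps$-dense} if $\delta(G)\ge(\theta+\eps)N$. A component of $\HH_2(G)$ \emph{extends} a matching $F$ if one of its members contains $F$.

To prove Theorem~\ref{thm:poly}, we show that a bounded amount of information about a component specifies a matching of linear size that it extends. We then repeat this $O(\log N)$ times.

\subsection{Fixing a linear number of edges}

\begin{lemma}\label{lem:round}
For all $\eps,\gamma>0$ there are $Q$, $N_0$ and $\eta\in(0,1)$ such that every $\eps$-dense graph $G$ on $N\ge N_0$ vertices has a list of at most $Q$ pairs $(P,P_0)$ with the following properties.
\begin{enumerate}
\item[(a)] $P$ is a perfect matching, $P_0\subseteq P$ and $|P\setminus P_0|\le\gamma N$.
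\item[(b)] For each component $\CC$ of $\HH_2(G)$, there is a pair in the list such that $\CC$ extends every $F\subseteq P_0$ with $|F|\le\eta N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\min\{\eps/10,\eps\gamma/3\}$ and $\rho=d^2/100$. The degree form of Szemer\'edi's regularity lemma \cite[Theorem~1.10]{KS} gives a constant $K=K(\rho)$, a partition $V_0,V_1,\dots,V_r$ with $r\le K$, and a spanning subgraph $G'$ such that:
\begin{itemize}
\item $|V_0|\le\rho N$, and the \emph{clusters} $V_1,\dots,V_r$ have a common size $L$ and are independent in $G'$;
\item $\deg_{G'}(v)>\deg_G(v)-(d+\rho)N$ for every vertex $v$;
\item in $G'$, each pair of clusters is either empty or $\rho$-regular of density more than $d$.
\end{itemize}
Thus, in a non-empty pair, any two subsets of size more than $\rho L$ span density more than $d-\rho$. Let $\eta=\rho/(300K^2)$ and take $N_0$ large. Note that $L\ge N/(2K)$.

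An edge is \emph{typical} if it belongs to $G'$, joins two clusters, and each end has at least $dL/2$ neighbours in $G'$ in the cluster of the other end. The number of edges of $G$ that are not typical is at most $(d+\rho)N^2/2+\rho N^2+dN^2/2\le2dN^2$.

For a perfect matching $M$, with partners denoted by bars, let $G_M$ consist of the edges $uy\in E(G)\setminus M$ with $\bar u\sim\bar y$. These are the edges created by a single $2$-switch. By inclusion--exclusion, $\delta(G_M)\ge2\eps N-1\ge\eps N$. A $2$-switch changes $G_M$ only at its four vertices, hence in at most $4N$ edges.

For $Z\subseteq M$, an edge is \emph{$(s,Z)$-creatable} if it lies in a matching obtained from $M$ by at most $s$ $2$-switches, none involving a vertex of $Z$.

\begin{claim}\label{cl:create}
Let $ab$ be typical, with $a\in V_i$ and $b\in V_j$. Suppose that $G_M$ has at least $dL^2/2$ edges between $V_i$ and $V_j$. If $Z\subseteq M$ covers neither $a$ nor $b$, and $|Z|\le\rho L-7$, then $ab$ is $(7,Z)$-creatable.
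\end{claim}
\begin{poc}
Call $v$ \emph{$s$-mobile towards $V_h$} if, for every $Z\subseteq M$ not covering $v$ with $|Z|\le\rho L-s$, the edge $vx$ is $(s,Z)$-creatable for more than $\rho L$ vertices $x\in V_h$. We first prove the following.
\begin{quote}
$(\dagger)$ Let $v$ be $s$-mobile towards $V_h$, with $s\le5$, and let $u\in V_h$ be adjacent to $v$. If $Z\subseteq M$ covers neither $u$ nor $v$, and $|Z|\le\rho L-s-2$, then $uv$ is $(s+2,Z)$-creatable.
\end{quote}
We may assume that $uv\notin M$. Let $Z'=Z\cup\{u\bar u\}$, and let $X$ be the set of $x\in V_h$ for which $vx$ is $(s,Z')$-creatable. Then $|X|>\rho L$. At least $(\eps-d-4\rho)N\ge\eps N/2$ vertices outside $V_0\cup V(Z)$ are adjacent to $u$ in both $G_M$ and $G'$. So some cluster contains a set $Y$ of at least $\eps L/2$ of them. This cluster forms a non-empty pair with $V_h$, so some $x\in X$ has more than $(d-\rho)|Y|>21$ neighbours in $Y$.

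Create $vx$ while avoiding $Z'$. This involves at most $20$ vertices, so $x$ has a neighbour $y\in Y\setminus\{v\}$ that was not involved. The edges $u\bar u$ and $y\bar y$ are still present. Switch them to $uy,\bar u\bar y$, and then switch $uy,vx$ to $uv,xy$. This proves $(\dagger)$.

Let $T$ be the set of vertices of $V_j$ with at least $dL/4$ neighbours in $V_i$ in the graph $G_M$. Then $|T|\ge dL/4$. Each vertex of $T$ is $1$-mobile towards $V_i$, because the sets $Z$ in question cover at most $2\rho L$ vertices.

Let $S$ be the set of vertices of $V_i$ with more than $3\rho L$ neighbours in $T$. By regularity, $|V_i\setminus S|\le\rho L$. By $(\dagger)$, each vertex of $S$ is $3$-mobile towards $V_j$. As $ab$ is typical, $b$ has at least $dL/2-\rho L>3\rho L$ neighbours in $S$. By $(\dagger)$, $b$ is $5$-mobile towards $V_i$. A last application of $(\dagger)$, with $v=b$ and $u=a$, proves the claim.
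\end{poc}

For a perfect matching $P$, call a pair of clusters \emph{$P$-rich} if $G_P$ has at least $dL^2$ edges between them. Let $P_0$ be the set of typical edges of $P$ that lie in $P$-rich pairs.

\begin{claim}\label{cl:rep}
Every component $\CC$ has a member $P$ with $|P\setminus P_0|\le\gamma N$.
\end{claim}
\begin{poc}
Count the triples $(P,e,M)$ in which $P\in\CC$, $e\in P\setminus P_0$, and $M$ arises from $P$ by a $2$-switch removing $e$. Each $(P,e)$ gives at least $\eps N$ triples.

Conversely, $M\in\CC$ and $e\in G_M$ determine $P$. The edge $e$ is not typical, or it lies in a pair where $G_M$ has fewer than $dL^2+4N\le2dL^2$ edges. This leaves at most $3dN^2$ choices of $e$ for each $M$. So the average of $|P\setminus P_0|$ over $\CC$ is at most $3dN/\eps\le\gamma N$.
\end{poc}

Choose such a representative in each component, and call its set of rich pairs the \emph{type} of the component. For each type that occurs, put $(P,P_0)$ in the list for one representative $P$ of that type. The list has at most $Q=2^{K^2}$ entries.

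Let $\CC$ have representative $P'$, let $(P,P_0)$ be the entry of the same type, and let $F\subseteq P_0$ with $|F|\le\eta N$. Starting from $P'$, create the edges of $F$ one at a time by Claim~\ref{cl:create}, with $Z$ the set of those already treated. This takes at most $7\eta N$ switches. So, for the current matching $M$, the graph $G_M$ always has at least $dL^2-28\eta N^2\ge dL^2/2$ edges in each $P'$-rich pair. Also $|Z|\le\eta N\le\rho L-7$. The claim therefore applies at every step, and $\CC$ extends $F$.
\end{proof}

\subsection{Iteration}

We now shrink the set of uncovered vertices geometrically, in the spirit of iterative absorption~\cite{BKLO}. The edges of $P\setminus P_0$ cannot be fixed, and over many rounds this could erode the degree condition. We compensate by releasing a few random fixed edges in each round.

Let $g_\eps(N)$ be the largest number of components of $\HH_2(G)$ over $\eps$-dense graphs $G$ on at most $N$ vertices.

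\begin{lemma}\label{lem:iterate}
For every $\eps$ there is $c$ such that $g_\eps(N)\le N^c\,g_{\eps/2}(c\log N)$ for all $N\ge2$.
\end{lemma}
\begin{proof}
Let $G$ be $\eps$-dense on $N$ vertices. For a vertex $v$ and a vertex set $X$, let $\deg(v,X)$ be the number of neighbours of $v$ in $X$, and put
\[
\sigma_v(X)=\deg(v,X)-(\theta+\eps/2)|X|.
\]
Call a matching $F$ \emph{admissible} if its set $U$ of uncovered vertices has $\sigma_v(U)\ge0$ for every $v\in V(G)$. Then $G[U]$ is $\eps/2$-dense. The empty matching is admissible, since $\sigma_v(V(G))\ge\eps N/2$.

Take $Q$ and $\eta$ from Lemma~\ref{lem:round} with parameters $\eps/2$ and $\gamma=\eps/16$. Let $F$ be admissible with $m=|U|\ge c_0\log N$, where $c_0$ is large in terms of $\eps$. Apply Lemma~\ref{lem:round} to $G[U]$, and fix a pair $(P,P_0)$ in the list.

Form $F_1$ by selecting each edge of $P_0$ independently with probability $\eta$. Then form $F'$ by deleting each edge of $F\cup F_1$ independently with probability $p=\eta m/(2N)$. Let $U'$ be the set of vertices not covered by $F'$, and let $W=V(P\setminus P_0)$, so that $|W|\le\eps m/8$. For every vertex $w$,
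\[
\mathbb P(w\in U')=p+(1-p)\bigl((1-\eta)\mathbf 1_{w\in U}+\eta\mathbf 1_{w\in W}\bigr).
\]
Consequently $\mathbb E|U'|\le(1-\eta/2+\eta/16)m$. Also, for every $v$,
\begin{align*}
\mathbb E\,\sigma_v(U')&=p\,\sigma_v(V(G))+(1-p)\bigl((1-\eta)\sigma_v(U)+\eta\,\sigma_v(W)\bigr)\\
&\ge\eta\eps m/4-\eta|W|\ge\eta\eps m/8.
\end{align*}
Each of $|F_1|$, $|U'|$ and $\deg(v,U')$ is a sum of independent variables in $[0,2]$, with mean at most $m$. By Chernoff's inequality, each deviates from its mean by more than $\eta\eps m/20$ with probability at most $2e^{-\Omega(\eta^2\eps^2m)}$. As $c_0$ is large, a union bound gives an outcome in which $|F_1|\le\eta m$, $|U'|\le(1-\eta/4)m$, and $F'$ is admissible. Fix such an outcome for each pair in the list.

Suppose that a component $\CC$ of $\HH_2(G)$ contains a matching $F\cup M$. By Lemma~\ref{lem:round}, the component of $M$ in $\HH_2(G[U])$ extends one of the chosen matchings $F_1$. So $\CC$ extends $F\cup F_1$, and hence the corresponding $F'$.

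Start from the empty matching and repeat this branching until fewer than $c_0\log N$ vertices are uncovered. The depth is $O_\eps(\log N)$. We obtain $N^{O_\eps(1)}$ admissible matchings such that every component extends one of them. Finally, the number of components extending a given $F$ is at most the number of components of $\HH_2(G[U])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The graphs in the theorem are $\eps/2$-dense. Applying Lemma~\ref{lem:iterate} twice gives $g_{\eps/2}(N)\le N^{O_\eps(1)}g_{\eps/8}(m)$ with $m=O_\eps(\log\log N)$ for large $N$. Trivially $g_{\eps/8}(m)\le m^m=N^{o(1)}$.
\end{proof}

\section{Isolated matchings}\label{sec:iso}

We refine the construction from oriented graphs in \cite[Section~6]{KL} and show that the refinement is optimal.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $p=n/2$, and note that $\binom p2$ is even exactly when $n\equiv0,2\pmod8$. A perfect matching $\{a_ib_i:1\le i\le p\}$ is isolated if and only if no two of its edges are joined by two disjoint edges. In that case any two of them are joined by at most two edges. So $e(G)\le p+2\binom p2=p^2$, and $\delta\le p$.

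If $\delta=p$, then $G$ is $p$-regular and any two matching edges are joined by a star with two edges. Orient each pair away from the matching edge containing the centre of the star. This gives a tournament. Let $d_i^-$ be the indegree of $i$, and let $\alpha_i$ and $\beta_i$ count the stars centred at $a_i$ and $b_i$. Then $d_i^-+\alpha_i+\beta_i=p-1$, and
\[
\deg(a_i)=1+d_i^-+2\alpha_i,\qquad\deg(b_i)=1+d_i^-+2\beta_i.
\]
Regularity forces $\alpha_i=\beta_i$. So all outdegrees are even, and $\binom p2$ is even.

Conversely, any tournament, with its stars distributed so that $|\alpha_i-\beta_i|\le1$, gives a graph with an isolated matching and $\delta\ge p-1$. If $\binom p2$ is even, then an even number of vertices have odd outdegree. Pair them up and reverse the arc within each pair. All outdegrees become even, and we obtain $\delta=p$.
\end{proof}

\section{Open questions and perspectives}\label{sec:open}

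\paragraph{Number of components.}
Because of the regularity lemma, the exponent in Theorem~\ref{thm:poly} is far larger than the lower bound from Theorem~\ref{thm:many}. The proof also gives no useful estimate when $\delta(G)-n/2$ grows slowly.

\begin{problem}
If $\delta(G)\ge n/2+t$ with $t\ge2$, does $\HH_2(G)$ have at most $t^{O(n/t)}$ components?
\end{problem}

\paragraph{Mixing time.}
The exponent in Theorem~\ref{thm:mixing} depends on $k$, and we have not tried to optimise it. The true order of the mixing time for $3$-switches under Dirac's condition is unknown to us.

\paragraph{Regular graphs and isolated matchings.}
We have not addressed the other two conjectures of~\cite{KL}. They concern connectedness for regular bipartite graphs and isolated matchings for $k\ge3$.

\end{document}
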